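\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Chaos: from a fixed microscopic offset\\ to macroscopic independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract }
Liao observed numerically that Gaussian errors of size $10^{-30}$ in the initial state of the Lorenz equations stay invisible up to a time $T_d$, and produce a stationary distribution after a time $T_s$. We prove a stronger phenomenon at the classical parameters, in which the errors need not be random. Displace the initial state by any $N$ distinct fixed vectors, within the basin of the attractor. For almost every state, the $N$ solutions are statistically independent in the long run. If the state has a density and the displacements have size $\eps$, the solutions stay together until a time $\tau_\eps$ and then turn into independent samples of the physical measure. The duration of this transition stays bounded in probability as $\eps\to0$. The time $\tau_\eps$ obeys a nondegenerate central limit theorem around $|\log\eps|/\lambda$, where $\lambda$ is the positive Lyapunov exponent. For random errors with an arbitrary law we identify the limiting forecast. It is the physical measure if and only if the law has no atoms.

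\medskip
\noindent{\bf Key Words} Lorenz attractor, butterfly effect, asymptotic independence, predictability horizon, cutoff

\section{Introduction: Must the microscopic error be random?}

In 1963 Lorenz \cite{Lorenz} found that nearby solutions of the convection model
\begin{equation}\label{lorenz}
\dot x=\sigma(y-x),\qquad \dot y=\rho x-y-xz,\qquad \dot z=xy-\beta z
\end{equation}
separate rapidly when $\sigma=10$, $\rho=28$, $\beta=8/3$. We keep these values throughout. The usual heuristic is that an error $\eps$ becomes visible after a time of about $|\log\eps|/\lambda$, with fluctuations caused by uneven stretching \cite{Boffetta}.

Liao \cite{Liao} studied what happens afterwards. He added Gaussian errors of size $10^{-30}$ to one initial state and followed $10^4$ samples in high precision. The ensemble behaved like a single solution until $T_d\approx75$. After $T_s\approx120$ its distribution appeared stationary, and independent of both the initial state and the law of the errors. He proposed that chaos converts microscopic uncertainty into macroscopic randomness. His evidence was numerical.

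The rigorous theory starts with Tucker's proof \cite{Tucker} that (\ref{lorenz}) has a strange attractor with a physical measure $\mu$. This measure is mixing \cite{LMP}, satisfies the central limit theorem and invariance principles \cite{HM,AMV}, and mixes exponentially fast \cite{AM16}. Smooth initial distributions converge to it exponentially fast \cite{AT}. These theorems describe one solution drawn from a fixed distribution. They do not give the sharp time or the duration of the transition for a shrinking ensemble. Abrupt transitions from localized initial data are known in homogeneous examples, such as quantized toral automorphisms \cite{BDB} and geodesic paths on hyperbolic manifolds \cite{BM}. Bordenave and Mathien \cite{BM} ask how far the phenomenon extends among mixing systems.

There is also a more basic gap. Liao's experiment puts independent random numbers in and gets independent random states out. A butterfly, however, makes one definite change, from $p$ to $p+w$. Forecasting theory treats the two resulting futures as eventually uncorrelated, which is why the mean square error is expected to saturate at twice the climatological variance \cite{Leith}. Mixing alone does not justify this, because the pair $(p,p+w)$ lies on a set of zero volume in $\R^6$. In fact the conclusion can fail. A hyperbolic toral automorphism $A$ is Bernoulli and exponentially mixing, yet its two orbits differ by $A^nw$ whatever $p$ is. One of them always determines the other.

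Do fixed offsets make the solutions of (\ref{lorenz}) independent? If so, when does this happen, how long does it take, and which error laws are forgotten? We answer these questions below. To our knowledge, the independence was not previously proved even for two solutions.

\section{From a microscopic offset to macroscopic independence}

\subsection{Results}

Let $F$ be the vector field in (\ref{lorenz}), $\phi_t$ its flow, and $\cB$ the open basin of the attractor. The Lyapunov exponents of $\mu$ are $\lambda>0$, $0$ and $-(\lambda+\sigma+1+\beta)$. ``Almost every'' refers to Lebesgue measure, and $\Phi$ is the standard normal distribution function.

\begin{theorem}[Fixed offsets]\label{T1}
Let $w_1,\dots,w_N\in\R^3$ be distinct, and let $\cB_w$ be the set of $p$ with $p+w_i\in\cB$ for all $i$.
\begin{enumerate}
\item[(a)] If $X$ has a density on $\cB_w$, the law of $(\phi_t(X+w_i))_{i\le N}$ converges weakly to $\mu^{\otimes N}$ as $t\to\infty$.
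\item[(b)] For almost every $p\in\cB_w$ and every continuous $g:\R^{3N}\to\R$,
\[
\lim_{t\to\infty}\frac1t\int_0^t g\big(\phi_s(p+w_1),\dots,\phi_s(p+w_N)\big)\,ds=\int g\,d\mu^{\otimes N}.
\]
\end{enumerate}
\end{theorem}

No genericity is required of the offsets. They may be collinear, equally spaced and arbitrarily small.

\begin{theorem}[The transition]\label{T2}
There are a constant $\Sigma>0$ and measurable functions $\tau_\eps:\cB\to[0,\infty)$, $0<\eps<1$, with the following property. Let $X$ have a density on $\cB$, let $v_1,\dots,v_N\in\R^3$ be distinct, and let $s_\eps\to\infty$ at any rate, however slow. Put $X_i(t)=\phi_t(X+\eps v_i)$, $\tau=\tau_\eps(X)$ and
\[
t_\eps(\kappa)=\lambda^{-1}|\log\eps|+\kappa\,\Sigma\,\lambda^{-3/2}|\log\eps|^{1/2},\qquad \kappa\in\R .
\]
Then, as $\eps\to0$:
\begin{enumerate}
\item[(a)] $\sup_{0\le t\le\tau-s_\eps}|X_i(t)-\phi_t(X)|\to0$ in probability, for each $i$;
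\item[(b)] the law of $(X_i(\tau+s_\eps))_{i\le N}$ converges to $\mu^{\otimes N}$;
\item[(c)] $\mathbb P(\tau\le t_\eps(\kappa))\to\Phi(\kappa)$;
\item[(d)] the law of $(X_i(t_\eps(\kappa)))_{i\le N}$ converges to
\[
(1-\Phi(\kappa))\,\mu_{\rm diag}+\Phi(\kappa)\,\mu^{\otimes N},
\]
where $\mu_{\rm diag}$ is the image of $\mu$ under $p\mapsto(p,\dots,p)$.
\end{enumerate}
\end{theorem}

Now let $\xi$ be a random vector with an arbitrary law, independent of $X$. The \emph{forecast} $\cF_{\eps,t}$ is the conditional law of $\phi_t(X+\eps\xi)$ given $X$. For Gaussian $\xi$, this is the distribution sampled in \cite{Liao}. Let $d$ be the bounded Lipschitz distance between probability measures. Fix a tolerance $0<d_0<\frac12\inf_p d(\delta_p,\mu)$ and set
\[
T_d=\inf\{t\ge0: d(\cF_{\eps,t},\delta_{\phi_t(X)})\ge d_0\},\qquad
T_s=\inf\{t\ge0: d(\cF_{\eps,t},\mu)\le d_0\}.
\]

\begin{theorem}[Arbitrary error laws]\label{T3}
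Let $X,\tau,s_\eps$ be as in Theorem \ref{T2}, and let $m_1,m_2,\dots$ be the masses of the atoms of $\xi$. As $\eps\to0$, the random measure $\cF_{\eps,\tau+s_\eps}$ converges in distribution to
\begin{equation}\label{limit}
\sum_k m_k\,\delta_{U_k}+\Big(1-\sum_k m_k\Big)\mu ,
\end{equation}
where the $U_k$ are independent with law $\mu$. Thus it converges to $\mu$ if and only if $\xi$ has no atoms. In that case $T_d-\tau$ and $T_s-\tau$ are bounded in probability as $\eps\to0$.
\end{theorem}

The proof has three steps. First, sliding one initial point along its orbit moves any translate of it across the stable manifolds, so each \emph{pair} of unstable coordinates has a joint density. This is modelled on the shearing argument of Marcus \cite{Marcus} for horocycle flows. Second, the stretching fluctuates, so at most times one solution has been stretched far more than all the others. Third, that solution equidistributes on a scale at which the others are frozen. Bergelson and Son \cite{BS} obtained joint ergodicity from a separation of scales for interval maps with distinct entropies. Here the entropies coincide, and the separation must come from the fluctuations.

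\subsection{Known structure of the attractor}

We use four published facts, which rest on Tucker's computer-assisted proof \cite{Tucker}. For (L1) and (L2) see \cite[Section 2]{AMV} and \cite{AM17,HM,LMP}. For (L3) see \cite[Section 4]{AM16} and \cite{AV}. For (L4) see \cite{AMV,LMP}. Constants $C,c>0$ may change from line to line, and $\alpha\in(0,1)$ is fixed.

\begin{enumerate}
\item[(L1)] There is a $C^{1+\alpha}$ cross-section $S$ whose interior is crossed by almost every orbit in $\cB$. It is a union of strong stable curves $W(u)$, $u\in[-1,1]$, through the points $\gamma(u)$ of a smooth curve. The projection $S\to[-1,1]$ is a $C^{1+\alpha}$ submersion, and $|\phi_tp-\phi_tq|\le Ce^{-ct}$ for $p,q\in W(u)$. For $u\ne0$ the return time $r(u)\ge c$ is constant on $W(u)$, and $\phi_{r(u)}W(u)\subset W(f(u))$.

\item[(L2)] Away from $0$, the map $f$ is $C^1$ with $f'>0$. It satisfies $f(0^\pm)=\mp1$ and $-1<f(-1)<0<f(1)<1$. Every open interval has an iterate containing $(0,1)$. With $\lambda_u$ the positive eigenvalue of $DF(0)$,
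\[
\log f'(u)=\Big(1-\frac{\beta}{\lambda_u}\Big)\log\frac1{|u|}+O(1),\qquad
r(u)=\frac1{\lambda_u}\log\frac1{|u|}+O(1).
\]

\item[(L3)] There is an open interval $Y$, entered by almost every orbit of $f$, on which $f$ induces a map $T:Y\to Y$ with countably many full branches. We normalize length so that $|Y|=1$. The induced return time $R$ of the flow has all moments. Write $R_n=\sum_{j<n}R\circ T^j$. For every inverse branch $h$ of $T^n$, we have $|h'|\le Ce^{-cn}$, and $\log|h'|$ and $R_n\circ h$ have $\alpha$-H\"older constants at most $C$. The map $T$ has a mixing invariant probability $\nu$, with density bounded above and away from zero.

\item[(L4)] The measure $\mu$ is mixing. It is the suspension of a measure on $S$ whose projection to $[-1,1]$ is equivalent to Lebesgue measure.
\end{enumerate}

The derivative of the flow, taken modulo the flow and stable directions, is $T'$ at induced returns. Hence $\lambda=\int\log|T'|\,d\nu/\bar R$, where $\bar R=\int R\,d\nu$.

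By the implicit function theorem, almost every point of $\cB$ has a neighbourhood carrying $C^{1+\alpha}$ functions $\theta>0$ and $\pi\in Y$ with $\phi_{\theta(p)}(p)\in W(\pi p)$. We call this a \emph{chart}. In a chart, $d\pi\neq0$ and $d\pi(F)=0$. Put $Z_t(u)=\phi_t(\gamma(u))$. By (L1), for all $n\ge0$,
\begin{equation}\label{shadow}
|\phi_t(p)-Z_{t'}(T^n\pi p)|\le Ce^{-ct'}\quad\text{if }\ t'=t-\theta(p)-R_n(\pi p)\ge0 .
\end{equation}
This also holds for $p=\gamma(u)$, with $\theta=0$ and $\pi p=u$. Solutions starting on $\gamma$ stay in a bounded set, so for some $\Lambda>0$,
\begin{equation}\label{lip}
|Z_t(u)-Z_{t'}(u')|\le C|t-t'|+Ce^{\Lambda t}|u-u'|\qquad(t,t'\ge0).
\end{equation}

We need mixing in the following form. Let $g$ be Lipschitz, and let a probability density $\varrho$ and a time shift $\vartheta$ range over precompact subsets of $C(\overline Y)$. Then, uniformly,
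\begin{equation}\label{mix}
\int_Y g\big(Z_{t-\vartheta(u)}(u)\big)\varrho(u)\,du\longrightarrow\mu(g)\qquad(t\to\infty).
\end{equation}
Indeed, fix $\varrho$ and $\vartheta$. Averaging over an extra delay in $[0,\delta]$ changes the integral by $O(\delta)$. By (L4), the resulting initial distribution can be moved along stable curves to one that is absolutely continuous with respect to $\mu$. This move changes the integral by $O(e^{-ct})$, so mixing gives (\ref{mix}). Uniformity follows from (\ref{lip}) and compactness.

\subsection{The predictability horizon}

A \emph{cylinder} of depth $n$ is an interval $I=h(Y)$, with $h$ an inverse branch of $T^n$. Put $R(I)=\inf_I R_n$. On $I$, by (L3), $R_n-R(I)\le C$ and $|(T^n)'|$ is comparable to $1/|I|$. Let $I_n(u)$ be the cylinder of depth $n$ containing $u$. In the chain $Y=I_0(u)\supset I_1(u)\supset\cdots$, let
\[
\cP_t(u)\text{ be the first cylinder with }R(I)>t,\qquad
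\cQ_\eps(u)\text{ the first with }|I|<\eps .
\]
These define partitions $\cP_t$ and $\cQ_\eps$ of $Y$, up to null sets. Only finitely many cylinders exceed a given length, so the mesh of $\cP_t$ tends to zero.

Fix disjoint balls covering almost all of $\cB$, each with its closure in a chosen chart, and define
\[
\tau_\eps(p)=R\big(\cQ_\eps(\pi p)\big).
\]
This is the time needed to stretch a length $\eps$ at $p$ across $Y$.

Let $\ell(I)$ denote either $R(I)$ or $-\log|I|$. Along a chain, $\ell$ increases and takes at most $C$ values in any unit interval. Since $\log f'\le Cr$, we also have
\begin{equation}\label{step}
\ell(I_{n+1}(u))-\ell(I_n(u))\le CR(T^nu).
\end{equation}

\begin{lemma}\label{over}
Fix $a>0$. Consider the set of $u$ for which some $n$ satisfies
\[
\ell(I_n(u))\le\ell_0\quad\text{and}\quad R(T^nu)>a\big(\ell_0-\ell(I_n(u))\big)+M .
\]
Its measure tends to zero as $M\to\infty$, uniformly in $\ell_0\ge0$. Consequently $R(\cP_t(u))-t$ and $\log(\eps/|\cQ_\eps(u)|)$ are tight, uniformly in $t$ and $\eps$.
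\end{lemma}

\begin{proof}
The cylinders with $\ell_0-\ell(I)\in[j,j+1)$ have total length at most $C$. By bounded distortion, the measure in question is at most $C\sum_{j\ge0}|\{R>aj+M\}|$. This tends to zero because $R$ is integrable. For the last claim take $a=1/C$, with $C$ as in (\ref{step}).
\end{proof}

Call $Q\in\cQ_\eps$ \emph{$(D,M)$-regular} if $|Q|\ge\eps/M$ and some cylinder $I$ contains the $D\eps$-neighbourhood of $Q$ and satisfies $|I|\le M\eps$ and $R(I)\ge R(Q)-M$.

\begin{lemma}\label{reg}
Given $D\ge1$ and $\eta>0$, there is $M$ such that, for all small $\eps$, the cylinders of $\cQ_\eps$ that are not $(D,M)$-regular have total length less than $\eta$.
\end{lemma}

\begin{proof}
Take $Q=\cQ_\eps(u)$ and $I=\cQ_{L\eps}(u)$, with $L$ large. By Lemma \ref{over}, $|Q|\ge\eps/L$ and $|I|\ge\sqrt L\,\eps$ outside a set of small measure. The remaining points within $(D+1)\eps$ of $\partial I$ have measure at most $2(D+1)/\sqrt L$.

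Let $n$ be the depth of $I$. By uniform expansion, $Q$ has depth at most $n+m$, where $m$ depends only on $L$. So $R(Q)-R(I)\le C+R_m(T^nu)$. The point $T^nu$ has density at most $C$. Hence this bound is less than $M$ outside a small set, if $M\ge L$ is large enough.
\end{proof}

\subsection{Fluctuations of the stretching}

Let $A_t(u)=-\log|\cP_t(u)|$. Define $A_t^-(u)$ in the same way from the cylinder preceding $\cP_t(u)$ in the chain.

\begin{lemma}\label{growth}
There is $\Sigma>0$ such that the following hold as $t\to\infty$.
\begin{enumerate}
\item[(a)] Under any density on $Y$, both $(A_t-\lambda t)/(\Sigma\sqrt t)$ and $(A_t^--\lambda t)/(\Sigma\sqrt t)$ are asymptotically standard normal.
\item[(b)] $A_t=\lambda t+o(t^{2/3})$ almost everywhere.
\item[(c)] For fixed $L$, the area of $E_t=\{(u,u'):|A_t(u)-A_t(u')|\le L\}$ tends to zero. Almost every pair belongs to $E_t$ only for a set of times of density zero.
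\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi=\log|T'|-\lambda R$, with Birkhoff sums $\psi_n$. It has $\nu$-mean zero and all moments, and the functions $\psi\circ h$, for inverse branches $h$ of $T$, have uniformly bounded H\"older constants. For such observables, \cite[Corollaries 2.3 and 2.5]{MN} gives an alternative. Either $\psi=\chi\circ T-\chi$ with $\chi$ bounded, or there are $\varsigma,\eta>0$ and a standard Brownian motion $B$, on an enlarged probability space, with
\begin{equation}\label{asip}
\psi_n=\varsigma B_n+O(n^{1/2-\eta})\quad\text{almost surely.}
\end{equation}
The first two steps exclude the first case.

\emph{Step 1: a bounded $\chi$ forces $\lambda=\lambda_u-\beta$.} This is a regularity argument of Liv\v sic type; compare \cite{BHN}. Let $\Psi=\log f'-\lambda r$ and $\Psi_n=\sum_{j<n}\Psi\circ f^j$. On the tower that represents $f$ over $T$, put $\hat\chi(u,l)=\chi(u)+\Psi_l(u)$. For $u\in Y$, the value of $\hat\chi$ at the $n$-th point of the orbit of $(u,0)$ is $\Psi_n(u)+\chi(u)$. Add a constant to $\chi$ so that $\arctan\hat\chi$ has mean zero on the tower. By the ergodic theorem, for almost every $u\in Y$, the number $\chi(u)$ is the unique $a\in\R$ with
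\[
\lim_{n\to\infty}\frac1n\sum_{j<n}\arctan(\Psi_j(u)+a)=0 .
\]
Since $\Psi_{j+1}=\Psi+\Psi_j\circ f$, this characterization extends $\chi$ to almost all of $[-1,1]$, and the extension satisfies $\chi\circ f-\chi=\Psi$.

By (L2), every point of $(-1,1)$ equals $f^n(u_0)$ for some $n$ and some $u_0\in Y$. Near $u_0$, the map $f^n$ is a diffeomorphism and $\Psi_n$ is bounded. So $\chi$ is essentially bounded near every point of $(-1,1)$, in particular near $0$ and $f(-1)$. Therefore
\[
\Psi(u)=\chi(f^2u)-\chi(u)-\Psi(fu)
\]
is essentially bounded as $u\downarrow0$. But (L2) gives $\Psi(u)=\lambda_u^{-1}(\lambda_u-\beta-\lambda)\log(1/u)+O(1)$. Hence $\lambda=\lambda_u-\beta$.

\emph{Step 2: $\lambda<\lambda_u-\beta$.} We use a variant of Leonov's Jacobian estimates \cite{Leonov}. Multiply the first component of tangent vectors by $\sqrt{\rho/\sigma}$. The symmetric part of $DF$ then has diagonal $(-\sigma,-1,-\beta)$. Its $(1,2)$, $(1,3)$ and $(2,3)$ entries are $\frac12\sqrt{\sigma/\rho}\,(2\rho-z)$, $\frac12\sqrt{\sigma/\rho}\,y$ and $0$. Call its least eigenvalue $-k$. Then $k\ge\sigma$, and the characteristic equation gives
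\[
(k-\sigma)(k-1)=\frac{\sigma}{4\rho}\Big[(2\rho-z)^2+\frac{k-1}{k-\beta}\,y^2\Big]
\le\frac{\sigma}{4\rho}\Big[(2\rho-z)^2+\frac32y^2\Big].
\]
Write $\langle\cdot\rangle$ for the $\mu$-average. Averaging the time derivative of $y^2+(z-\rho)^2$ gives $\langle y^2\rangle=\beta\langle\rho z-z^2\rangle$. As $4/\beta=3/2$, the last bracket has mean $4\rho^2-3\langle z^2\rangle$. This is less than $4\rho^2$, since the only invariant probability on $\{z=0\}$ is the point mass at the origin. By Jensen's inequality,
\[
(\langle k\rangle-\sigma)(\langle k\rangle-1)<\sigma\rho .
\]
The larger root of $(k-\sigma)(k-1)=\sigma\rho$ is $\lambda_u+\sigma+1$. Every Lyapunov exponent is at least $-\langle k\rangle$. Thus $\lambda+\sigma+1+\beta\le\langle k\rangle<\lambda_u+\sigma+1$, as claimed. So (\ref{asip}) holds.

\emph{Step 3: change of time.} Almost surely $R_n=n\bar R+O(n^{2/3})$, by the same alternative applied to $R-\bar R$. Also $R\circ T^n=O(n^{1/4})$, by the Borel--Cantelli lemma. So the depth $n$ of $\cP_t(u)$, or of its predecessor, satisfies $n=t/\bar R+O(t^{2/3})$ and $R_n=t+O(t^{1/4})$. Moreover $-\log|I_n|=\psi_n+\lambda R_n+O(1)$. The increments of $B$ near $t/\bar R$, over times $O(t^{2/3})$, are almost surely $O(t^{2/5})$. After decreasing $\eta$, we obtain
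\[
A_t-\lambda t=\psi_{\lfloor t/\bar R\rfloor}+O(t^{1/2-\eta})=\varsigma B_{t/\bar R}+O(t^{1/2-\eta})
\]
almost surely, and likewise for $A_t^-$. This proves (b), and proves (a) under $\nu$ with $\Sigma=\varsigma/\sqrt{\bar R}$. Eagleson's theorem \cite{Eagleson} says that a central limit theorem for ergodic sums persists under every absolutely continuous initial law. This gives (a) in general.

For independent $u,u'$ we get $A_t(u)-A_t(u')=\sqrt2\,\Sigma B'_t+O(t^{1/2-\eta})$, with $B'$ a standard Brownian motion. So the area of $E_t$ tends to zero. For large $t$, membership of $E_t$ implies $|B'_t|\le t^{1/2-\eta/2}$. The expected fraction of $[2^j,2^{j+1}]$ on which this inequality holds is $O(2^{-j\eta/2})$. These bounds are summable, so the fraction tends to zero almost surely. This proves (c).
\end{proof}

\subsection{Shearing by a translation}

For $w\in\R^3$ and $\eps\ge0$, put $V_{w,\eps}(p)=DF(p-\eps w/2)\,w$. Since $F$ is quadratic, $F(p)-F(p-\eps w)=\eps V_{w,\eps}(p)$. In a chart, therefore,
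\begin{equation}\label{shear}
d\pi_p\big(F(p-\eps w)\big)=-\eps\,d\pi_p\big(V_{w,\eps}(p)\big).
\end{equation}

\begin{lemma}\label{trans}
For every $w\ne0$ and $\eps\ge0$, we have $d\pi(V_{w,\eps})\ne0$ almost everywhere in each chart.
\end{lemma}

\begin{proof}
Write $V=V_{w,\eps}$ and $V^*=DF\,V-DV\,F$. Since $\pi\circ\phi_s=\pi$ for small $s$,
\[
d\pi(V)(\phi_sp)=d\pi_p\big(D\phi_s(p)^{-1}V(\phi_sp)\big).
\]
This is smooth in $s$, with derivative $-d\pi_p(V^*)$ at $s=0$. Suppose that $d\pi_p(V)=0$ and $\det(F,V,V^*)(p)\ne0$. The nonzero form $d\pi_p$ kills $F$ and $V$, so it does not kill $V^*$. Hence $p$ is an isolated zero of $d\pi(V)$ on its orbit. Such points form a null set by Fubini's theorem. It remains to show that the polynomial $\det(F,V,V^*)$ is not identically zero.

Let $w=(a_1,a_2,a_3)$. On the $x$-axis, as $x\to\infty$,
\[
F=x(-\sigma,\rho,0),\quad V=x(0,-a_3,a_2)+O(1),\quad V^*=x^2(0,-a_2,-a_3)+O(x).
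\]
The determinant is $-\sigma(a_2^2+a_3^2)x^4+O(x^3)$. This settles the matter unless $a_2=a_3=0$. In that case $V=a_1(-\sigma,\rho-z,y)$. On the $z$-axis we then have $F=(0,0,-\beta z)$ and
\[
V^*=a_1\big(\sigma(\sigma+\rho-z),\,-(\sigma+1)(\rho-z)-\beta z,\,0\big).
\]
The determinant is $\sigma\beta a_1^2z^3+O(z^2)$, and $a_1\neq0$.
\end{proof}

\subsection{The most stretched solution}

A \emph{$K$-family} is a measurable collection of intervals $J$, indexed by a measure space of mass at most $K$. Each $J$ has length at most $K$ and carries functions $u_i:J\to Y$ and $\vartheta_i:J\to[-K,K]$, for $1\le i\le N$. Let $\fm$ be length on $J$ integrated over the index space. We require two conditions.
\begin{enumerate}
\item[(F1)] $K^{-1}\le|u_i'|\le K$, and $u_i'$ and $\vartheta_i$ have $\alpha$-H\"older constants at most $K$.
\item[(F2)] For $i\ne j$, the image of $\fm$ under $(u_i,u_j)$ has density at most $K$ on $Y^2$.
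\end{enumerate}
Condition (F2) concerns only pairs. It cannot be imposed on all $N$ coordinates at once, because the initial state has only three degrees of freedom.

\begin{proposition}\label{core}
Let $g_1,\dots,g_N$ be Lipschitz, with $|g_i|\le1$ and $\mu(g_i)=0$. For $t\ge K$ put $G_t=\prod_i g_i\big(Z_{t-\vartheta_i}(u_i)\big)$. As $t\to\infty$:
\begin{enumerate}
\item[(i)] $\int G_t\,d\fm\to0$, uniformly over all $K$-families;
\item[(ii)] $t^{-1}\int_K^tG_s\,ds\to0$ at $\fm$-almost every point of each $K$-family.
\end{enumerate}
\end{proposition}

\begin{proof}
Constants may depend on $K$, $N$ and the $g_i$. Given $\eta>0$, we take $b$ large, then $\delta$ small, then $t$ large. For $\zeta\in J$ put $I^i=\cP_t(u_i(\zeta))$. Call $\zeta$ \emph{good at time $t$} if, for all $i$ and all $j\ne i$,
\begin{enumerate}
\item[(G1)] $R(I^i)\le t+b$;
\item[(G2)] $\dist(u_i(\zeta),\partial I^i)>\delta|I^i|$;
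\item[(G3)] $|A_t(u_i(\zeta))-A_t(u_j(\zeta))|>\log(K^2/\delta)$;
\item[(G4)] $\dist(\zeta,\partial J)$ exceeds $K$ times the mesh of $\cP_t$.
\end{enumerate}
The \emph{cell} of $\zeta$ is the interval $\Delta=\bigcap_iu_i^{-1}(I^i)$. The cells partition $J$ up to a null set.

\emph{Claim.} If $\zeta$ is good, the average of $G_{t+2b}$ on $\Delta$ is at most $\eta$ in absolute value. Moreover $G_{t+2b}$ varies by at most $\eta$ on each subinterval of $\Delta$ of length at most $\delta|\Delta|$.

Relabel so that $I^1$ is the shortest of the $I^i$. By (G4), $u_1$ maps $\Delta_1=u_1^{-1}(I^1)$ onto $I^1$. For $j\ne1$, (G3) gives $|u_j(\Delta_1)|\le K^2|I^1|<\delta|I^j|$. So $u_j(\Delta_1)\subset I^j$ by (G2), and $\Delta=\Delta_1$.

Let $n_i$ be the depth of $I^i$. By (\ref{shadow}) and (G1), the $i$-th factor of $G_{t+2b}$ on $\Delta$ equals
\begin{equation}\label{factor}
g_i\big(Z_{t+2b-\vartheta_i-R_{n_i}(u_i)}(T^{n_i}u_i)\big)+O(e^{-cb}),
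\end{equation}
and the time in (\ref{factor}) lies in $[b-C,\,2b+C]$. The functions $\vartheta_i$ and $u_i'$ vary on $\Delta$ by $o(1)$ as $t\to\infty$. Consider a subinterval on which $u_i$ moves by at most $K^2\delta|I^i|$. By (L3) and (\ref{lip}), the factor (\ref{factor}) varies there by
\[
O\big(e^{-cb}+e^{2\Lambda b}\delta^\alpha\big)+o(1).
\]
This proves the second part of the claim. It also shows that all factors with $i\ne1$ are nearly constant on the whole of $\Delta$.

Let $h$ be the inverse branch with image $I^1$. Substituting $\omega=T^{n_1}u_1$, we find that the average of the first factor on $\Delta$ is
\[
\int_Yg_1\big(Z_{t+2b-\vartheta_1(\zeta)-R_{n_1}(h\omega)}(\omega)\big)\frac{|h'(\omega)|}{|I^1|}\,d\omega+O(e^{-cb})+o(1).
\]
By (L3), the densities $|h'|/|I^1|$ and the shifts $R_{n_1}\circ h-R(I^1)$ lie in fixed precompact sets. Also $t+2b-\vartheta_1(\zeta)-R(I^1)\ge b-K$. By (\ref{mix}), the integral tends uniformly to $\mu(g_1)=0$ as $b\to\infty$. The claim follows.

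\emph{Proof of (i).} Summing over the cells that contain a good point gives
\[
\Big|\int G_{t+2b}\,d\fm\Big|\le K^2\eta+\fm\{\zeta\text{ is not good at time }t\}.
\]
By (F1) and Lemma \ref{over}, (G1) fails on a set of small measure when $b$ is large. Condition (G2) fails on a set of measure $O(\delta)$. The set where (G3) fails has measure $o(1)$, by (F2) and Lemma \ref{growth}(c). The same is true of (G4), since the mesh tends to zero. All these bounds are uniform over $K$-families.

\emph{Proof of (ii).} Fix $J$. Retain the cells at time $t$ that contain a good point and satisfy $\big|\log|\Delta|+\lambda t\big|\le t^{2/3}$. Cut each retained cell into $\lceil1/\delta\rceil$ equal parts. On each part, let $H_t$ be the average of $G_{t+2b}$ on that part minus its average on the cell. Put $H_t=0$ elsewhere.

The function $H_t$ is bounded by $2$ and has $O(\delta^{-1}e^{\lambda t+t^{2/3}})$ jumps. For $s\ge t$, the function $H_s$ has integral zero on each of its cells. Only those cells that contain a jump of $H_t$ contribute to $\int_JH_tH_s$. Hence
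\[
\Big|\int_JH_tH_s\,d\zeta\Big|\le C\delta^{-1}e^{-\lambda(s-t)+2s^{2/3}} .
\]
It follows that $t^{-1}\int_0^tH_s\,ds$ has squared $L^2(J)$ norm $O(t^{-1/3})$. This is summable along $t=n^4$. The averages therefore tend to zero almost everywhere along that sequence, and then for all $t\to\infty$ because $H_s$ is bounded.

The cell of a good point has length comparable to $\min_i|I^i|$. So for almost every $\zeta$, by Lemma \ref{growth}(b), its cell is retained at all large good times. At those times $|G_{t+2b}-H_t|\le2\eta$ by the claim. It remains to show that the other times have small upper density.

Condition (G4) holds eventually. For $\fm$-almost every point, (G3) fails only on a set of times of density zero, by (F2) and Lemma \ref{growth}(c). By (\ref{step}), we have $\cP_t(u)=I_{n+1}(u)$ during a time interval of length at most $CR(T^nu)$. A failure of (G1) or (G2) during that interval forces $T^nu$ into
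\[
E=\{CR>b\}\cup\{\omega:\dist(T\omega,\partial Y)\le C\delta\}.
\]
By the ergodic theorem, these failures have upper density at most $C\int_ER\,d\nu$. This is less than $\eta$ for large $b$ and small $\delta$. So the time averages of $G_t$ have upper limit $O(\eta)$ in absolute value, and $\eta$ was arbitrary.
\end{proof}

\subsection{Proofs of the theorems}

We use two reductions. First, it suffices to test convergence on products of bounded Lipschitz functions. Writing each factor as its mean plus a remainder, we need only show that products of mean-zero factors average to zero. We therefore take the $g_i$ as in Proposition \ref{core}, with $N\ge1$ arbitrary.

Second, suppose that around almost every point there are arbitrarily small cubes, suitably oriented, on which a distributional statement holds for uniform $X$. Then it holds for every density, by Vitali's covering theorem and approximation in $L^1$.

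\begin{proof}[Proof of Theorem \ref{T1}]
Near almost every point of $\cB_w$, choose charts $(\pi_i,\theta_i)$ at its translates. Put $u_i(p)=\pi_i(p+w_i)$ and $\vartheta_i(p)=\theta_i(p+w_i)$. The form $du_i$ kills the vector $F(p+w_i)$. For $j\ne i$, apply (\ref{shear}) and Lemma \ref{trans} at $p+w_j$, with $w=w_j-w_i$ and $\eps=1$. They show that $du_j$ does not kill this vector, for almost every $p$. So every pair $(u_i,u_j)$ is a submersion at almost every point.

At such a point choose a direction $e$ with $du_i(e)\ne0$ for all $i$. A small cube with an edge along $e$, cut into segments parallel to $e$, is a $K$-family for some $K$. By (\ref{shadow}) with $n=0$, the product $\prod_ig_i(\phi_t(p+w_i))$ differs from $G_t$ by $O(e^{-ct})$. Proposition \ref{core}(i) gives (a). Proposition \ref{core}(ii), applied to countably many cubes and test functions, gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
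Take $X$ uniform on a small cube $\Omega$ inside one of the balls used to define $\tau_\eps$. Let $e$ be the direction of an edge. By Lemma \ref{trans} with $\eps=0$, we may assume that $d\pi(e)$ and all the functions $d\pi(DF\,(v_j-v_i))$, $i\ne j$, are bounded away from zero on a flow box around $\overline\Omega$. Put $u_i(p)=\pi(p+\eps v_i)$. We always take $D\ge1$ so large that $|u_i-\pi|<D\eps$ on $\Omega$.

(a) Put $u=\pi p$. Apply Lemma \ref{over} with $\ell(I)=-\log|I|$, $\ell_0=|\log\eps|$ and $a=1/(2\Lambda)$. For large $M_0$, outside a set of small probability,
\begin{equation}\label{lap}
e^{\Lambda R(T^nu)}\le e^{\Lambda M_0}\big(|I_n(u)|/\eps\big)^{1/2}\quad\text{whenever }|I_n(u)|\ge\eps .
\end{equation}
By Lemma \ref{reg} we may also assume that $\cQ_\eps(u)$ is $(D,M)$-regular, with associated cylinder $I$.

Fix a large $b$. For $t\le\theta(p)+b$, the solutions differ by $O(\eps)$. For $\theta(p)+b\le t\le\tau-s_\eps$, let $n$ be the largest integer with $\theta(p)+R_n(u)\le t-b$. Once $s_\eps>M$, we have $R(I_n(u))<R(I)$. So $I_n(u)$ contains $I$, hence contains $u_i$, and $|I_n(u)|\ge D\eps$. Bounded distortion gives $|T^nu-T^nu_i|\le C\eps/|I_n(u)|$. By (\ref{shadow}), (\ref{lip}), (L3) and (\ref{lap}),
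\begin{align*}
|\phi_t(p+\eps v_i)-\phi_t(p)|
&\le Ce^{-cb}+C\Big(\frac{\eps}{|I_n(u)|}\Big)^{\alpha}+Ce^{\Lambda(b+R(T^nu))}\frac{\eps}{|I_n(u)|}\\
&\le Ce^{-cb}+CD^{-\alpha}+Ce^{\Lambda(b+M_0)}D^{-1/2}.
\end{align*}
Choosing $b$ and $M_0$, then $D$, then $M$ proves (a).

(b) Move the point $q=p+\eps v_i$ along its orbit. Then $u_i=\pi(q)$ is constant. By (\ref{shear}), $u_j=\pi(q+\eps(v_j-v_i))$ is monotone, with speed at least $c\eps$ for small $\eps$. Fubini's theorem in the flow box, with $\pi$ as one coordinate, now shows that
\begin{equation}\label{pair}
\text{the image of volume on $\Omega$ under $(u_i,u_j)$ has density at most }C/\eps .
\end{equation}

Let $Q\in\cQ_\eps$ be $(D,M)$-regular, with associated cylinder $I$ of depth $n$. On $\Omega_Q=\Omega\cap\pi^{-1}(Q)$ every $u_i$ lies in $I$. Define there
\[
\tilde u_i=T^nu_i,\qquad \vartheta_i=\theta(p+\eps v_i)+R_n(u_i)-R(Q).
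\]
Each line parallel to $e$ meets $\Omega_Q$ in a segment of length at most $C\eps$. Parametrize it by arclength divided by $\eps$, so that $\fm$ is volume divided by $\eps$. Since $\eps\le|I|\le M\eps$, fact (L3) gives (F1) for $\tilde u_i$ and $\vartheta_i$, and $|\vartheta_i|\le C+M$. By (\ref{pair}), the image of $\fm$ under $(\tilde u_i,\tilde u_j)$ has density at most $C\eps^{-2}|I|^2\le CM^2$. We therefore have a $K$-family, with $K$ independent of $\eps$ and $Q$.

By (\ref{shadow}), $\prod_ig_i(\phi_{R(Q)+s}(p+\eps v_i))=G_s+O(e^{-cs})$ on $\Omega_Q$. By Proposition \ref{core}(i), its integral over $\Omega_Q$ is $\eps\cdot o(1)$ as $s\to\infty$, uniformly in $\eps$ and $Q$. There are at most $M/\eps$ regular cylinders. By Lemma \ref{reg}, the others account for arbitrarily little volume when $M$ is large. Hence
\begin{equation}\label{sum}
\sum_{Q\in\cQ_\eps}\ \sup_{s\ge s_\eps}\Big|\int_{\Omega_Q}\prod_ig_i\big(\phi_{R(Q)+s}(p+\eps v_i)\big)\,dp\Big|\longrightarrow0 .
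\end{equation}
Since $\tau_\eps=R(Q)$ on $\Omega_Q$, this proves (b).

(c) We have $\tau_\eps(p)\le t$ exactly when the cylinder preceding $\cP_t(\pi p)$ is shorter than $\eps$, that is, when $A_t^-(\pi p)>|\log\eps|$. For $t=t_\eps(\kappa)$ we have $(\lambda t-|\log\eps|)/(\Sigma\sqrt t)\to\kappa$. Now apply Lemma \ref{growth}(a).

(d) Take $t=t_\eps(\kappa)$ and $s_\eps=|\log\eps|^{1/4}$. By (c), the events $E_-=\{\tau\le t-s_\eps\}$ and $E_+=\{\tau\ge t+s_\eps\}$ have limiting probabilities $\Phi(\kappa)$ and $1-\Phi(\kappa)$. Using (\ref{sum}) with $s=t-R(Q)$, the joint law restricted to $E_-$ tends to $\Phi(\kappa)\mu^{\otimes N}$.

In particular, with $N=1$ and $v_1=0$, the law of $\phi_t(X)$ restricted to $E_-$ tends to $\Phi(\kappa)\mu$. Its full law tends to $\mu$ by Theorem \ref{T1}. So its law restricted to $E_+$ tends to $(1-\Phi(\kappa))\mu$. On $E_+$, every $X_i(t)$ is close to $\phi_t(X)$ in probability, by (a). This proves (d).
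\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\xi_1,\dots,\xi_N$ be independent copies of $\xi$, independent of $X$. Let $g_1,\dots,g_N$ now be any bounded continuous functions. With $t=\tau+s_\eps$,
\[
\mathbb E\prod_i\cF_{\eps,t}(g_i)=\mathbb E\prod_ig_i\big(\phi_t(X+\eps\xi_i)\big).
\]
Condition on the $\xi_i$, and group the indices into blocks on which they coincide. By Theorem \ref{T2}(b) and dominated convergence, the right side tends to
\[
\mathbb E\prod_{\text{blocks }\Gamma}\mu\Big(\prod_{i\in\Gamma}g_i\Big).
\]
Almost surely, independent copies of $\xi$ coincide only at atoms. So these limits are the mixed moments of the random measure (\ref{limit}). The variables $\cF_{\eps,t}(g_i)$ are bounded, so their joint laws converge. The case $N=1$ shows that the mean measures tend to $\mu$, which gives tightness. This proves convergence to (\ref{limit}). As $\mu$ has no atoms, the limit equals $\mu$ exactly when $\xi$ has none.

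Suppose that $\xi$ has no atoms. Then $T_s\le\tau+s_\eps$ with probability tending to one. By Theorem \ref{T2}(a) and dominated convergence in $\xi$, also $T_d\ge\tau-s_\eps$ with probability tending to one. The choice of $d_0$ gives $T_d\le T_s$. Since $s_\eps\to\infty$ was arbitrary, $T_d-\tau$ and $T_s-\tau$ are bounded in probability.
\end{proof}

\section{Conclusion and discussion}

Theorems \ref{T2} and \ref{T3} establish, in the limit of small errors, the three stages reported in \cite{Liao}: a deterministic stage, a transition, and statistical equilibrium. They also identify three time scales. The horizon lies near $|\log\eps|/\lambda$. It varies between initial states on the scale $|\log\eps|^{1/2}$. For a given state, the transition takes a time of order one, so a smaller error postpones it without prolonging it. With the published numerical value $\lambda\approx0.906$ \cite{Sprott} and $\eps=10^{-30}$, the leading term is about $76$, close to Liao's $T_d\approx75$. This value of $\lambda$ plays no part in the proofs.

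The results go beyond that picture in two ways. First, the microscopic errors need not be random. For a typical initial state, any finite set of distinct offsets produces independent statistics. In particular, for almost every $p$ with $p,p+w\in\cB$ and $w\neq0$ fixed, the time average of $|\phi_t(p+w)-\phi_t(p)|^2$ is exactly twice the total variance of $\mu$. Second, the independence of the final distribution from the error law has an exact range of validity. Every law without atoms is forgotten, even one carried by a line or a Cantor set. Atoms survive with their original masses, at independent random positions.

The toral automorphism of Section 1 shows that sensitivity and mixing are not enough for such conclusions. Our proof uses two further properties of the Lorenz equations. Every translation shears the stable manifolds (Lemma \ref{trans}), and the stretching has nondegenerate fluctuations (Lemma \ref{growth}). Some exceptional initial states are unavoidable. If $p=(x,y,z)$ and $p+w=(-x,-y,z)$, the two solutions remain mirror images forever.

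The theorems concern typical states in the basin, so they do not certify any one prescribed initial state, including the one used in \cite{Liao}. They give no numerical value for $\Sigma$ or for the length of the transition. Whether fixed offsets also produce independence in higher truncations of convection, or in the Navier--Stokes equations, is not settled here.

\end{document}
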